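\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\To}{\mathcal{T}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\hb}{\mathcal{H}(b)}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\BMOA}{\mathbf{BMOA}}
\newcommand{\Mult}[1]{\mathbf{Mult}(#1)}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title[A short proof of the universal multiplier theorems]{A short proof of the universal multiplier theorems for de Branges-Rovnyak spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malman and Seco proved that the functions which multiply every de Branges-Rovnyak space $\hb$ with Pythagorean quotient $b/a$ in a given Hardy space form a Lipschitz class, and that Privalov classes lead in the same way to Gevrey classes. We give a short proof of both theorems, for all exponents and including the Davis-McCarthy theorem. Baire's theorem bounds the multiplier norms uniformly, and explicit test functions do the rest. The proof uses neither Hankel operators nor the descriptions of the duals of the Hardy, Privalov and Smirnov classes.
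\end{abstract}

\subjclass[2020]{Primary 30H45; Secondary 47B32}
\keywords{de Branges-Rovnyak spaces, multipliers}

\maketitle

\section{Introduction}

\subsection{De Branges-Rovnyak spaces}

Let $\hil^p$ denote the Hardy spaces of the unit disk $\D$. The circle $\T$ carries normalized Lebesgue measure $\sigma$, and we write $\ip{f}{g} = \int_\T f \conj{g} \, d\sigma$. For $b$ in the unit ball of $\hil^\infty$, the de Branges-Rovnyak space $\hb$ is the Hilbert space with reproducing kernel
\[ k_b(z,\lambda) = \frac{1 - \conj{b(\lambda)} b(z)}{1-\conj{\lambda}z}, \quad z, \lambda \in \D. \]
Its multiplier algebra $\Mult{\hb}$ consists of the functions $m \in \hil^\infty$ with $m\hb \subset \hb$.

All symbols $b$ in this article are \textit{non-extreme}. This means that there is an outer function $a$ with $a(0) > 0$ and $|a|^2 + |b|^2 = 1$ on $\T$, called the \textit{Pythagorean mate} of $b$. Let $P_+$ be the orthogonal projection of $L^2(\T)$ onto $\hil^2$, and let $\To_\varphi f = P_+(\varphi f)$. By \cite[IV-1]{sarasonbook}, a function $f \in \hil^2$ lies in $\hb$ exactly when the \textit{mate equation}
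\begin{equation} \label{E:Mate}
\To_{\conj{b}} f = \To_{\conj{a}} f_+
\end{equation}
has a solution $f_+ \in \hil^2$. The solution is then unique, and $\|f\|_{\hb}^2 = \|f\|_2^2 + \|f_+\|_2^2$.

\subsection{Universal multipliers}

The quotient $b/a$ belongs to the Smirnov class $\N^+$. For a space $X \subset \N^+$, put
\[ \F(X) = \{ b : b/a \in X \}. \]
A \textit{universal multiplier} for $\F(X)$ is a function which lies in $\Mult{\hb}$ for every $b \in \F(X)$. We take for $X$ either a Hardy space or a Privalov class
\[ \N^q = \{ h \in \N^+ : \rho_q(h) < \infty \}, \qquad \rho_q(h) = \| \log(1+|h|) \|_q, \quad 1 \leq q < \infty. \]
Note that $\N^1 = \N^+$.

The universal multipliers are described by two scales of smoothness. For $0 < \alpha < 1$, the Lipschitz class $\Lambda^a_\alpha$ consists of the analytic functions with $|m(z) - m(w)| \leq C|z-w|^\alpha$ in $\D$. The class $\Lambda^a_1$ consists of the disk algebra functions with $|m(\zeta e^{it}) + m(\zeta e^{-it}) - 2m(\zeta)| \leq C|t|$ for $\zeta \in \T$ and real $t$. For $\alpha > 1$, membership $m \in \Lambda^a_\alpha$ means that $m' \in \Lambda^a_{\alpha - 1}$. The Gevrey class $\G_\alpha$ consists of the functions whose Taylor coefficients satisfy $\widehat{m}(n) = O(\exp(-cn^\alpha))$ for some $c > 0$.

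\subsection{Main result}

Our purpose is to give a simpler proof of the two main theorems of Malman and Seco in \cite{malmanseco}.

\begin{mainthm} \label{T:A}
If $0 < p < \infty$, then
\[ \bigcap_{b \in \F(\hil^p)} \Mult{\hb} = \Lambda^a_{1/p}. \]
\end{mainthm}

\begin{mainthm} \label{T:B}
If $1 \leq q < \infty$, then
\[ \bigcap_{b \in \F(\N^q)} \Mult{\hb} = \G_{1/(1+q)}. \]
\end{mainthm}

The case $q = 1$ is the earlier theorem of Davis and McCarthy \cite{davismccarthy}. Malman and Seco derive their theorems from a criterion valid for an abstract space $X$. We do not need that criterion, but our argument gives it too (Proposition \ref{P:General}).

\subsection{Earlier proofs and comments}

\subsubsection{The proof of Malman and Seco}

The argument in \cite{malmanseco}, which is the only one we know of, starts from two theorems of Lotto and Sarason \cite{lottosarason} relating multipliers to Hankel operators. These place the mate of a universal multiplier in $\BMOA$. The conjugate of the mate is then shown to be a linear function of $b/a$, and a boundary convergence theorem for Pythagorean pairs shows that this function has closed graph. The outcome is a continuous Hankel operator on $X$. Its symbol is identified by the duality theorems of Duren, Romberg and Shields \cite{drs}, Yanagihara \cite{yanagihara}, and Me\v{s}trovi\'c and Pavi\'cevi\'c \cite{mestrovic}. The proof of Davis and McCarthy for $q=1$ also rests on Yanagihara's theorem, through \cite{mccarthy90}.

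The main change here is that we study the \textit{multiplier norm}, rather than the mate, as a function of $h = b/a$. The formula for $k_b$ shows that this function is lower semicontinuous, so Baire's theorem applies. From then on only bounded $h$ are needed, and for these the mate equation has the explicit solution $f_+ = \To_{\conj{h}} f$. None of the theorems listed in the preceding paragraph is invoked.

\subsubsection{Ideas taken from earlier work}

Lemma \ref{L:Sufficient} is a dual form of the Lotto-Sarason sufficient condition $m \in \To_{\conj{a}} \BMOA$. We prove it directly, testing membership in the range of $\To_{\conj{a}}$ as in \cite{helson} and \cite{mccarthy90}. The idea of multiplying $b$ by inner functions comes from \cite{lottosarason} and is central in \cite{malmanseco}; we need only monomials.

The area integral estimate in Section \ref{S:Lipschitz} is the one behind the duality theorem of \cite{drs}. It goes back to Hardy and Littlewood \cite{hardylittlewood}, and we include a well-known short proof. The upper bound for Taylor coefficients in Section \ref{S:Gevrey} is of the kind found in \cite{yanagihara} and \cite{stoll}. Testing on small functions with large coefficients is Yanagihara's method, for which see also \cite{mccarthy92} and \cite{nawrocki}. We replace the customary exponential test functions by polynomials, whose individual coefficients never have to be estimated.

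\subsection{Outline of the paper and the methods}

Section \ref{S:Mate} lists the textbook facts we use and draws a sufficient condition from the mate equation. Section \ref{S:Baire} obtains a necessary condition from Baire's theorem. In Section \ref{S:Proofs} we deduce Theorems \ref{T:A} and \ref{T:B} from these two conditions. Section \ref{S:Remarks}, on which those proofs do not depend, treats the abstract criterion and a question from \cite{malmanseco}.

\section{The mate equation} \label{S:Mate}

Throughout, $m$ is a function in $\hil^\infty$. The letter $C$ denotes constants which may change from line to line.

\subsection{Standard facts}

Besides \eqref{E:Mate} and the basic theory of outer functions, we use the following.

\begin{enumerate}[(F1)]
\item Multipliers of $\hb$ are bounded operators, and $m$ is a multiplier of norm at most $C$ if and only if the kernel $\big(C^2 - \conj{m(\lambda)} m(z)\big) k_b(z,\lambda)$ is positive semidefinite. This holds in any reproducing kernel Hilbert space \cite[Chapter 2]{aglermccarthy}.

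\item With the metrics $\|f-g\|_p^{\min(1,p)}$ and $\rho_q(f-g)$, the classes $\hil^p$ and $\N^q$ are $F$-spaces, that is, topological vector spaces with a complete invariant metric. They contain $\hil^\infty$ densely and are continuously contained in $\N^+$. Convergence in $\N^+$ implies pointwise convergence in $\D$. See \cite{duren}, \cite{stoll}, \cite{yanagihara}.

\item Let $F \in \hil^s$, $0 < s < \infty$, and set $F^*(\zeta) = \sup_{r<1} |F(r\zeta)|$. Then $\|F^*\|_s \leq C_s \|F\|_s$ and $|F(z)| \leq \|F\|_s (1-|z|)^{-1/s}$. Every $G \in z\hil^1$ is a product $uv$ with $u \in z\hil^2$, $v \in \hil^2$ and $\|u\|_2 \|v\|_2 = \|G\|_1$. See \cite{duren}.

\item Let $N > \alpha > 0$, with $N$ an integer. Then $m \in \Lambda^a_\alpha$ if and only if $|m^{(N)}(z)| \leq C(1-|z|)^{\alpha - N}$ in $\D$. This is due to Hardy, Littlewood and Zygmund \cite[Chapter 5]{duren}.
\end{enumerate}

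\subsection{A sufficient condition}

Equation \eqref{E:Mate} says that on $\T$ we have
\begin{equation} \label{E:MateBoundary}
\conj{b} f = \conj{a} f_+ + \conj{g} \quad \text{for some } g \in z\hil^2.
\end{equation}
When this identity is multiplied by $m$, only the last term needs attention.

\begin{lem} \label{L:Sufficient}
We have $m \in \Mult{\hb}$ provided that
\begin{equation} \label{E:Sufficient}
|\ip{F}{m}| \leq C \|aF\|_1, \quad F \in z\hil^2.
\end{equation}
\end{lem}

\begin{proof}
Let $f \in \hb$, and let $g$ be as in \eqref{E:MateBoundary}. For $v \in \hil^\infty$, the hypothesis gives $|\ip{gv}{m}| \leq C \|g\|_2 \|av\|_2$. By the Riesz representation theorem there is $w \in \hil^2$ such that $\ip{gv}{m} = \ip{av}{w}$ for all $v \in \hil^\infty$. In other words, $P_+(m\conj{g}) = \To_{\conj{a}} w$. Multiplying \eqref{E:MateBoundary} by $m$ and applying $P_+$, we get
\[ \To_{\conj{b}}(mf) = \To_{\conj{a}}(mf_+ + w). \]
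Hence $mf \in \hb$.
\end{proof}

\section{Pythagorean factorizations and multiplier norms} \label{S:Baire}

Every $h \in \N^+$ is the quotient $b/a$ of exactly one Pythagorean pair \cite{sarason08}. Indeed, $a$ must be the outer function with $a(0) > 0$ and
\begin{equation} \label{E:Modulus}
1/|a| = \sqrt{1+|h|^2} \quad \text{on } \T,
\end{equation}
and then $b = ah$. Let $\mu(h)$ be the norm of multiplication by $m$ on the corresponding space $\hb$, with $\mu(h) = \infty$ if $m \notin \Mult{\hb}$. Thus $m$ is a universal multiplier for $\F(X)$ precisely when $\mu$ is finite on $X$.

\subsection{Semicontinuity}

\begin{lem} \label{L:Closed}
For each $C > 0$, the set $\{ h : \mu(h) \leq C \}$ is closed in $\N^+$.
\end{lem}

\begin{proof}
Let $h_j = b_j/a_j$ tend to $h = b/a$ in $\N^+$. By \eqref{E:Modulus} and the inequality $\sqrt{1+|x|^2} \leq (1+|x-y|)\sqrt{1+|y|^2}$, we have
\[ \big\| \log|a_j| - \log|a| \big\|_1 \leq \rho_1(h_j - h) \to 0. \]
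The integral formula for outer functions now gives $a_j \to a$ pointwise in $\D$. So $b_j = a_jh_j \to b$ and $k_{b_j} \to k_b$ pointwise. The positivity condition in (F1) is preserved by pointwise limits.
\end{proof}

\subsection{A necessary condition}

The next result applies to $\hil^p$ and $\N^q$, by (F2) and because multiplication by $z$ is an isometry of these spaces.

\begin{prop} \label{P:Necessary}
Let $X$ be an $F$-space which is continuously contained in $\N^+$ and contains $\hil^\infty$ densely. Suppose that the maps $h \mapsto z^nh$, $n \geq 1$, are equicontinuous on $X$. If $m$ is a universal multiplier for $\F(X)$, then there is a neighborhood $U$ of $0$ in $X$ such that
\begin{equation} \label{E:Necessary}
|\ip{hG}{m}| \leq C\|G\|_1, \quad h \in U \cap \hil^\infty, \; G \in z\hil^2.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{L:Closed} and Baire's theorem, $\mu$ is bounded on a non-empty open subset of $X$. That subset contains $h_0 + V$ for some $h_0 \in \hil^\infty$ and some neighborhood $V$ of $0$.

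If $h = b/a$ is bounded, then $\To_{\conj{b}} = \To_{\conj{a}}\To_{\conj{h}}$. So $\hb$ is the space $\hil^2$ with the norm
\begin{equation} \label{E:Norm}
\big( \|f\|_2^2 + \|P_+(\conj{h}f)\|_2^2 \big)^{1/2}.
\end{equation}
The norms \eqref{E:Norm} for $h$ and for $h_0 + h$ differ by a factor of at most $1 + \|h_0\|_\infty$, and therefore $\mu(h) \leq (1+\|h_0\|_\infty)^2 \mu(h_0+h)$. It follows that $\mu \leq C$ on $V \cap \hil^\infty$.

Choose $U$ so that $z^nU \subset V$ for all $n \geq 1$, and let $h \in U \cap \hil^\infty$. Let $u$ be a polynomial of degree $n$ with $u(0) = 0$. On $\T$, the function $f = z^n \conj{u}$ is an analytic polynomial. In the space whose quotient is $z^nh$, the mate of $f$ is $P_+(\conj{hu}) = 0$, and the mate of $mf$ is $P_+(m\conj{hu})$. Hence
\[ \|P_+(m\conj{hu})\|_2 \leq \mu(z^nh) \|f\|_2 \leq C\|u\|_2. \]
This says that $|\ip{huv}{m}| \leq C\|u\|_2\|v\|_2$ for all $v \in \hil^2$. By density the inequality holds for all $u \in z\hil^2$, and the factorization $G = uv$ in (F3) gives \eqref{E:Necessary}.
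\end{proof}

\section{Proof of the main theorems} \label{S:Proofs}

For each theorem, we first insert test functions in \eqref{E:Necessary}, and then verify \eqref{E:Sufficient}.

\subsection{Lipschitz classes} \label{S:Lipschitz}

\begin{proof}[Proof of Theorem \ref{T:A}]
Fix an integer $N \geq 1 + 2/p$. By (F4), membership of $m$ in $\Lambda^a_{1/p}$ is equivalent to
\begin{equation} \label{E:Derivative}
|m^{(N)}(\lambda)| \leq C (1-|\lambda|)^{1/p - N}, \quad \lambda \in \D.
\end{equation}

Let $m$ be a universal multiplier for $\F(\hil^p)$. By homogeneity, \eqref{E:Necessary} gives $|\ip{hG}{m}| \leq C\|h\|_p\|G\|_1$ for all $h \in \hil^\infty$. Put $k(z) = (1 - \conj{\lambda}z)^{-1}$ and $t = 1-|\lambda|$. Both $\|k\|_\infty$ and $\|k\|_2^2$ are at most $1/t$, so $\int_\T |k|^\beta d\sigma \leq t^{1-\beta}$ for $\beta \geq 2$. Taking $h = k^{N-1}$ and $G = z^Nk^2$, we obtain from Cauchy's formula
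\[ \frac{|m^{(N)}(\lambda)|}{N!} = |\ip{z^Nk^{N+1}}{m}| \leq C \|k^{N-1}\|_p \|k\|_2^2 \leq C t^{1/p - N}. \]
This is \eqref{E:Derivative}.

Conversely, assume \eqref{E:Derivative}. The lower derivatives of $m$ obey the same bound, by integration along radii, and hence so does
\[ M(z) = (z^Nm)^{(N)} = \sum_{n \geq 0} \frac{(n+N)!}{n!} \widehat{m}(n) z^n. \]
For $F \in \hil^2$, termwise integration shows that
\[ \ip{F}{m} = \frac{2}{(N-1)!} \int_0^1 \int_\T F(r\zeta) \conj{M(r\zeta)} \, d\sigma(\zeta) \, (1-r^2)^{N-1} r \, dr. \]
Define $s$ by $1/s = 1 + 1/p$, and suppose that $\|F\|_s = 1$. We substitute $t = 1-r$, use (F3), and split the inner integral below at $t = F^*(\zeta)^{-s}$:
\[ |\ip{F}{m}| \leq C \int_\T \int_0^\infty \min\{ F^*(\zeta), t^{-1/s} \} \, t^{1/p-1} dt \, d\sigma(\zeta) = C(p+1) \int_\T (F^*)^s d\sigma. \]
By (F3) again, the right-hand side is bounded by a constant. Thus $|\ip{F}{m}| \leq C\|F\|_s$ for all $F \in \hil^2$. If $b/a \in \hil^p$, then $1/a \in L^p(\T)$ by \eqref{E:Modulus}, and H\"older's inequality gives $\|F\|_s \leq \|1/a\|_p \|aF\|_1$. So \eqref{E:Sufficient} holds, and $m \in \Mult{\hb}$.
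\end{proof}

\subsection{Gevrey classes} \label{S:Gevrey}

\begin{proof}[Proof of Theorem \ref{T:B}]
Put $\alpha = 1/(1+q)$. Let $m$ be a universal multiplier for $\F(\N^q)$, and choose $\delta > 0$ so that \eqref{E:Necessary} holds for all bounded $h$ with $\rho_q(h) \leq 2\delta$. Suppose that such an $h$ is a polynomial of degree less than $n$, and let $0 \leq k < n$. Applying \eqref{E:Necessary} to the rotations $h(\zeta z)$ and to $G = z^{n-k}$, we get
\[ \Big| \sum_{l} \widehat{h}(l) \conj{\widehat{m}(n-k+l)} \zeta^l \Big| \leq C, \quad \zeta \in \T. \]
The coefficient of $\zeta^k$ therefore satisfies $|\widehat{h}(k) \widehat{m}(n)| \leq C$. Summing over $k$ gives
\begin{equation} \label{E:Peak}
|h(1)| \, |\widehat{m}(n)| \leq Cn.
\end{equation}
To make $h(1)$ large, we take, for large $n$,
\[ j = \big\lfloor (\delta^q n/2)^{\alpha} \big\rfloor, \quad N = \big\lceil (j/\delta)^q \big\rceil, \quad Q = \frac{1 + z + \dots + z^{N-1}}{N}, \quad h = \delta (1+Q^2)^j. \]
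The degree of $h$ is $2j(N-1) < 2j^{1+q}\delta^{-q} \leq n$. On $\T$ we have $\log(1+|h|) \leq \delta + j|Q|^2$. Since $|Q| \leq 1$ and $\|Q\|_2^2 = 1/N$, it follows that $\rho_q(h) \leq \delta + jN^{-1/q} \leq 2\delta$. As $h(1) = \delta 2^j$, inequality \eqref{E:Peak} yields $|\widehat{m}(n)| \leq C\delta^{-1} n 2^{-j}$. Hence $m \in \G_\alpha$.

Conversely, assume that $|\widehat{m}(n)| \leq C\exp(-3cn^\alpha)$ with $c > 0$, and let $b/a \in \N^q$. By \eqref{E:Modulus}, the function $\log(1/|a|)$ is the Poisson integral of a non-negative $\psi \in L^q(\T)$. For every $K > 0$, Jensen's inequality gives
\[ \log \frac{1}{|a(z)|} \leq K + \|(\psi - K)^+\|_q \Big( \frac{2}{1-|z|} \Big)^{1/q}. \]
The norm on the right tends to $0$ as $K \to \infty$. So the maximum $\omega(t)$ of $\log(1/|a|)$ on the circle $|z| = e^{-t}$ is $o(t^{-1/q})$ as $t \to 0$. For $F \in z\hil^2$, Cauchy's formula on this circle gives
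\[ |\widehat{F}(n)| \leq e^{nt + \omega(t)} \|aF\|_1, \quad n \geq 1. \]
Take $t = cn^{\alpha - 1}$. Then $nt = cn^\alpha$ and $\omega(t) = o(n^\alpha)$, so $|\widehat{F}(n)| \leq C\exp(2cn^\alpha)\|aF\|_1$ with $C$ independent of $F$ and $n$. Consequently
\[ |\ip{F}{m}| \leq \sum_{n \geq 1} |\widehat{F}(n) \widehat{m}(n)| \leq C \|aF\|_1 \sum_{n \geq 1} \exp(-cn^\alpha). \]
So \eqref{E:Sufficient} holds, and $m \in \Mult{\hb}$.
\end{proof}

\section{Further comments and remarks} \label{S:Remarks}

Let $\BMOA = P_+L^\infty(\T)$, with the quotient norm. For $h \in \hil^\infty$, define the Hankel operator by $H_{\conj{m}}h = \conj{m}h - P_+(\conj{m}h)$.

\subsection{The general criterion}

The same two conditions give \cite[Proposition 5.1]{malmanseco} under its original hypotheses.

\begin{prop} \label{P:General}
Let $X$ be an $F$-space which is continuously contained in $\N^+$ and contains $\hil^\infty$ densely. Suppose that multiplication by each function in $\hil^\infty$ is continuous on $X$, and that $1/a \in X$ for every $b \in \F(X)$. Then $m$ is a universal multiplier for $\F(X)$ if and only if $H_{\conj{m}}$ extends to a continuous operator $X \to \conj{\BMOA}$.
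\end{prop}

\begin{proof}
By the Hahn-Banach theorem, the $\BMOA$ norm of $\conj{H_{\conj{m}}h}$ is the supremum of
\[ \Big| \int_\T G \, H_{\conj{m}}h \, d\sigma \Big| = |\ip{h(G - G(0))}{m}| \]
over $G \in \hil^2$ with $\|G\|_1 \leq 1$. Since $\|G - G(0)\|_1 \leq 2\|G\|_1$, the continuous extension exists if and only if \eqref{E:Necessary} holds for some open neighborhood $U$ of $0$.

For fixed $h \in X$, the map $\varphi \mapsto \varphi h$ from $\hil^\infty$ to $X$ has closed graph, because convergence in either space implies pointwise convergence. It is thus continuous, and the set $\{z^nh : n \geq 1\}$ is bounded in $X$. By the Banach-Steinhaus theorem the maps $h \mapsto z^nh$ are equicontinuous (see \cite[Chapter 2]{rudin} for both theorems in $F$-spaces). Proposition \ref{P:Necessary} now shows that universal multipliers satisfy \eqref{E:Necessary}.

Conversely, assume \eqref{E:Necessary}. The case $G = z$ shows that $h \mapsto \ip{zh}{m}$ is continuous on $\hil^\infty$ in the topology of $X$. Choose $\varepsilon > 0$ with $\varepsilon/a \in U$, and then $h_j \in U \cap \hil^\infty$ tending to $\varepsilon/a$. If $F$ is a polynomial with $F(0) = 0$, then $h_jaF/z \to \varepsilon F/z$ in $X$, and so
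\[ \varepsilon |\ip{F}{m}| = \lim_j |\ip{h_jaF}{m}| \leq C\|aF\|_1. \]
By density we obtain \eqref{E:Sufficient}, and Lemma \ref{L:Sufficient} applies.
\end{proof}

\subsection{Quotients of bounded mean oscillation}

Malman and Seco ask in \cite[Section 6.2]{malmanseco} for the universal multipliers of $\F(\BMOA)$. Identity \eqref{E:MateBoundary} shows that every $m \in \hil^\infty$ is one.

Indeed, let $h = b/a = P_+\varphi$ with $\varphi \in L^\infty(\T)$, and let $f \in \hb$. Then $1/a \in \hil^2$ by \eqref{E:Modulus}, and $\conj{h}f = f_+ + \conj{g/a}$ with $g/a \in z\hil^1$. So the Fourier coefficients of $\conj{h}f$ of non-negative index are those of $f_+$. The coefficients of negative index are those of $\conj{\varphi}f \in L^2(\T)$, because $(\conj{\varphi} - \conj{h})f \in z\hil^1$. Hence $\conj{h}f \in L^2(\T)$, and $P_+(\conj{h}mf)$ solves the mate equation for $mf$.

\begin{thebibliography}{99}

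\bibitem{aglermccarthy} J. Agler and J. E. McCarthy, \textit{Pick Interpolation and Hilbert Function Spaces}, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{davismccarthy} B. M. Davis and J. E. McCarthy, \textit{Multipliers of de Branges spaces}, Michigan Math. J. 38 (1991), 225--240.

\bibitem{duren} P. L. Duren, \textit{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{drs} P. L. Duren, B. W. Romberg and A. L. Shields, \textit{Linear functionals on $H^p$ spaces with $0<p<1$}, J. Reine Angew. Math. 238 (1969), 32--60.

\bibitem{hardylittlewood} G. H. Hardy and J. E. Littlewood, \textit{Some properties of fractional integrals. II}, Math. Z. 34 (1932), 403--439.

\bibitem{helson} H. Helson, \textit{Large analytic functions. II}, in: Analysis and Partial Differential Equations, Dekker, New York, 1990, 217--220.

\bibitem{lottosarason} B. A. Lotto and D. Sarason, \textit{Multipliers of de Branges-Rovnyak spaces}, Indiana Univ. Math. J. 42 (1993), 907--920.

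\bibitem{malmanseco} B. Malman and D. Seco, \textit{Universal multipliers for Sub-Hardy Hilbert spaces}, arXiv:2410.13438 (2024).

\bibitem{mccarthy90} J. E. McCarthy, \textit{Common range of co-analytic Toeplitz operators}, J. Amer. Math. Soc. 3 (1990), 793--799.

\bibitem{mccarthy92} J. E. McCarthy, \textit{Topologies on the Smirnov class}, J. Funct. Anal. 104 (1992), 229--241.

\bibitem{mestrovic} R. Me\v{s}trovi\'c and \v{Z}. Pavi\'cevi\'c, \textit{Topologies on some subclasses of the Smirnov class}, Acta Sci. Math. (Szeged) 69 (2003), 99--108.

\bibitem{nawrocki} M. Nawrocki, \textit{Linear functionals on the Smirnov class of the unit ball in $\mathbb{C}^n$}, Ann. Acad. Sci. Fenn. Ser. A I Math. 14 (1989), 369--379.

\bibitem{rudin} W. Rudin, \textit{Functional Analysis}, 2nd ed., McGraw-Hill, New York, 1991.

\bibitem{sarasonbook} D. Sarason, \textit{Sub-Hardy Hilbert Spaces in the Unit Disk}, Wiley, New York, 1994.

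\bibitem{sarason08} D. Sarason, \textit{Unbounded Toeplitz operators}, Integral Equations Operator Theory 61 (2008), 281--298.

\bibitem{stoll} M. Stoll, \textit{Mean growth and Taylor coefficients of some topological algebras of analytic functions}, Ann. Polon. Math. 35 (1977), 139--158.

\bibitem{yanagihara} N. Yanagihara, \textit{Multipliers and linear functionals for the class $N^+$}, Trans. Amer. Math. Soc. 180 (1973), 449--461.

\end{thebibliography}

\end{document}
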